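\documentclass[english]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diff}{\mathop{}\mathrm{d}}
\newcommand{\lo}{\underline{m}}
\newcommand{\hi}{\overline{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\title[The invariant measure of a noise-stabilized CRN]{Exact asymptotics for the invariant measure and the bursts of a noise-stabilized chemical reaction network}
\author{Claude}
\date{Autonomous unpublished manuscript}

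\begin{document}

\begin{abstract}
Agazzi and Laurence exhibited a chemical reaction network whose mass action equations blow up in finite time, while the associated Markov chain is positive recurrent. We describe the long-time behavior of this chain for every choice of rate constants. It converges to equilibrium exponentially fast, uniformly in the initial state. Its invariant measure is asymptotic to a multiple of an explicit function, uniformly over the state space, boundary included. Its large excursions converge to a Poisson process with Pareto heights. For unit rate constants, the stationary probability of seeing more than $n$ molecules decays like $n^{-5}$, and excursions above $n$ occur at a rate of order $n^{-2}$. The proof rests on explicit sub- and supersolutions of the stationary equation and on a contraction estimate for the reversed dynamics.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

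The theory of Chemical Reaction Networks (CRNs), which goes back to Feinberg \cite{Feinberg} and to Horn and Jackson \cite{HornJackson}, asks what a list of reactions says about the dynamics it generates. Mass action kinetics turns such a list into two models: polynomial differential equations for the concentrations, and a continuous time Markov chain for the numbers of molecules. Kurtz \cite{Kurtz} showed that the first is the large volume limit of the second on bounded time intervals. Over longer times the two can disagree, and the central object for the stochastic model is then its invariant measure.

Two questions arise about this measure: whether it exists, and what it looks like. The first has seen much progress, most recently with the preprints \cite{AACLM,CC,PDZ} on the positive recurrence of weakly reversible networks. Less is known about the second, although the tails of the measure decide which reaction rates can be averaged against it. Complex balanced networks have invariant measures of product Poisson form \cite{ACK}, and tails are classified for a large class of one-dimensional chains \cite{XHW}. Neither result covers a planar network whose stability is created by the noise.

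Such a network was constructed by Agazzi and Laurence \cite{AL25}. Its deterministic model blows up along a ray, but fluctuations push the stochastic model off this ray, and the chain is positive recurrent \cite[Theorem~1.2]{AL25}. The proof is written for unit rate constants, and the result is stated not to depend on this choice. Simulations show intermittent bursts, and \cite[Remark~1.3]{AL25} suggests, without proof, that they form a Poisson process with a predictable tail. In \cite{AL26} the same authors extend the mechanism to a wide class of planar networks, obtaining dissipation inequalities in the bulk which, together with boundary estimates, give positive recurrence.

More is known for diffusions. Following \cite{AKM}, Herzog and Mattingly \cite{HM1,HM2} studied complex polynomial flows with additive noise. They proved uniform ergodicity, found which moments of the invariant measure are finite, and bounded its density from below. Their discussion of the bursts \cite[Section~2]{HM1} is heuristic.

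\subsection*{Contributions}
For the network of \cite{AL25}, with arbitrary rate constants, we strengthen positive recurrence to uniform exponential ergodicity, we find the pointwise asymptotics of the invariant measure on the whole state space, and we prove the Poisson limit for the bursts. To our knowledge none of these was known, even for unit rate constants and even at the level of exponents. While stability does not depend on the rate constants, the exponents do.

The main new ingredient is an explicit family of approximate solutions of the stationary equation, accurate in the bulk and at the boundary simultaneously, so that no patching is needed. Several other ingredients are borrowed. The axial coordinates below generalize those of \cite{AL25}, and our function $W$ is the reciprocal of the one used there inside a cone. Dividing the invariant measure by its expected profile and running the dynamics backwards is the idea behind the lower bound of \cite{HM2}. Bounded Lyapunov functions are a standard way to bound hitting times uniformly, see \cite{MP}, and the weighted contraction in Section~\ref{s:Contraction} is adapted from Hairer and Mattingly \cite{HairerMattingly}.

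\subsection*{Setup and main results}
Fix $\kappa_1,\dots,\kappa_5>0$. The network is
\begin{equation}\label{CRN}
\begin{cases}
3S_1+2S_2\xrightharpoonup{\kappa_1}5S_1+S_2,\qquad 2S_1+3S_2\xrightharpoonup{\kappa_2}S_1+5S_2,\\
4S_1\xrightharpoonup{\kappa_3}\emptyset,\qquad 4S_2\xrightharpoonup{\kappa_4}\emptyset,\qquad \emptyset\xrightharpoonup{\kappa_5}S_1+S_2.
\end{cases}
\end{equation}
Let $\N=\{0,1,\dots\}$ and $k^{(p)}=k(k-1)\cdots(k-p+1)$. The associated chain $(X(t))$ on $\N^2$ jumps from $x$ to $x+\zeta_j$ at rate $q_j(x)$, where
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\ \hline
\zeta_j&(2,-1)&(-1,2)&(-4,0)&(0,-4)&(1,1)\\
q_j(x)&\kappa_1x_1^{(3)}x_2^{(2)}&\kappa_2x_1^{(2)}x_2^{(3)}&\kappa_3x_1^{(4)}&\kappa_4x_2^{(4)}&\kappa_5
\end{array}
\]
We write $\|x\|=x_1+x_2$, and $(e_1,e_2)$ for the canonical basis. The letters $c,C$ denote positive constants that may depend on the $\kappa_j$ and change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

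\begin{theorem}\label{ThmErg}
The process $(X(t))$ is non-explosive and positive recurrent. If $\pi$ is its invariant probability measure, then for all $t\ge0$,
\[
\sup_{x\in\N^2}\big\|\P_x(X(t)\in\cdot)-\pi\big\|_{\mathrm{TV}}\le Ce^{-ct}.
\]
\end{theorem}

The terms of highest degree in the drift are $x_1^2x_2^2(\kappa_1x_1\zeta_1+\kappa_2x_2\zeta_2)$. The linear map in the parentheses has eigenvalues
\[
\lambda_\pm=\kappa_1+\kappa_2\pm\sqrt{\kappa_1^2-\kappa_1\kappa_2+\kappa_2^2},
\]
which satisfy $0<\lambda_-<2\kappa_1<\lambda_+$. We set
\begin{equation}\label{DefAlpha}
\alpha=\frac{\lambda_+}{\lambda_-}-1,\qquad u=2-\frac{\lambda_-}{\kappa_1}>0,\qquad r(x)=x_1+ux_2.
\end{equation}
Since $4(\kappa_1^2-\kappa_1\kappa_2+\kappa_2^2)=(\kappa_1+\kappa_2)^2+3(\kappa_1-\kappa_2)^2$, we have $\alpha\ge2$, with equality if and only if $\kappa_1=\kappa_2$. For $b>0$ and $k\ge1$, let
\begin{equation}\label{Defg}
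g_b(k)=\frac{1}{k(k-1)+b}\prod_{i>k}\frac{i(i-1)}{i(i-1)+b}.
\end{equation}
With $b_1=4\alpha\kappa_4/\kappa_2$ and $b_2=4\alpha\kappa_3/\kappa_1$, define $m(0,0)=1$ and, for $x_1,x_2,n\ge1$,
\begin{equation}\label{Defm}
\begin{gathered}
m(x)=\frac{g_{b_1}(x_1)\,g_{b_2}(x_2)}{r(x)^{\alpha+2}},\\
m(n,0)=\frac{6\kappa_4\,m(n,4)}{(\alpha+3)\kappa_3\,n^3},\qquad
m(0,n)=\frac{6\kappa_3\,m(4,n)}{(\alpha+3)\kappa_4\,n^3}.
\end{gathered}
\end{equation}
Our main result is that $\pi$ is asymptotically proportional to $m$, however $x$ goes to infinity.

\begin{theorem}\label{ThmMain}
There exist $C_*>0$ and $\gamma>0$ such that, uniformly in $x\in\N^2\setminus\{0\}$,
\[
\pi(x)=C_*\,m(x)\big(1+O(\|x\|^{-\gamma})\big).
\]
\end{theorem}

\begin{corollary}\label{CorTail}
As $n\to\infty$,
\[
\pi(\|x\|=n)\sim\frac{C_*}{4\alpha}\Big(\frac{\kappa_1}{\kappa_3}+\frac{\kappa_2}{\kappa_4u^{\alpha+2}}\Big)\,n^{-\alpha-4}.
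\]
In particular, for $p>0$, the sum $\sum_x\|x\|^p\pi(x)$ is finite if and only if $p<\alpha+3$.
\end{corollary}

To describe the bursts, let $t_0<t_1<\cdots$ be the successive times at which $(X(t))$ enters the state $0$, with $t_0=0$ if $X(0)=0$. Let $H_i=\max\{\|X(t)\|:t_i\le t<t_{i+1}\}$ be the height of the $i$-th excursion.

\begin{theorem}\label{ThmBurst}
Let $\Lambda=C_*(\kappa_1+\kappa_2u^{-\alpha-2})/\alpha$. Then
\begin{equation}\label{HeightTail}
\P(H_0>n)\sim\frac{\Lambda}{\kappa_5\pi(0)}\,n^{-\alpha}\qquad\text{as }n\to\infty.
\end{equation}
For every initial state, as $T\to\infty$, the point process $\sum_i\delta_{(t_i/T,\,H_i/T^{1/\alpha})}$ on $[0,\infty)\times(0,\infty]$ converges in distribution, for the vague topology, to a Poisson process with intensity $\Lambda\alpha z^{-\alpha-1}\diff t\diff z$. Moreover, for $z>0$,
\[
\lim_{T\to\infty}\P_x\Big(\sup_{t\le T}\|X(t)\|\le zT^{1/\alpha}\Big)=\exp(-\Lambda z^{-\alpha}).
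\]
\end{theorem}

\begin{remark}
For the unit rate constants of \cite{AL25} we have $\alpha=2$, $u=1$ and $\Lambda=C_*$. Then
\[
\pi(x)\sim\frac{C_*}{x_1^2x_2^2(x_1+x_2)^4}\qquad\text{as }\min(x_1,x_2)\to\infty,
\]
whereas, for fixed $k\ge1$ and $n\to\infty$,
\[
\pi(n,k)\sim\frac{C_*g_8(k)}{n^{6}},\qquad \pi(n,0)\sim\frac{6C_*g_8(4)}{5n^{9}},\qquad \pi(\|x\|>n)\sim\frac{C_*}{20n^{5}}.
\]
We have no closed formula for $C_*$, and we have not tried to optimize $\gamma$.
\end{remark}

\begin{remark}
The exponents have a simple interpretation. Near the unstable ray, angular deviations grow like $\|x\|^\alpha$, so an excursion reaches height $n$ only if it is launched within an angle of order $n^{-\alpha}$; compare with the exit problem from an unstable equilibrium in \cite{BPG}. It then comes back along the boundary, where it spends a time of order $n^{-3}$ above $n$, against $n^{-4}$ in the bulk. Thus the stabilization takes place in the bulk, but the tail of $\pi$ is carried by the boundary.
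\end{remark}

Section~\ref{SecStructure} states three estimates and deduces Theorems~\ref{ThmErg} and~\ref{ThmMain} from them. The one that concerns the reversed dynamics near the unstable ray is proved in Section~\ref{SecRay}. The other two are direct computations, carried out in Section~\ref{SecGen}. Section~\ref{SecBurst} contains the proof of Theorem~\ref{ThmBurst}.

\section{Structure of the proof}\label{SecStructure}

We first trap $\pi$ between two multiples of $m$ by a maximum principle, and then show that $\pi/m$ has a limit at infinity. Both steps use time reversal, which we set up in Section~\ref{s:Reversal}. The functions to which it is applied are defined in Sections~\ref{s:Measures} and~\ref{s:Energy}.

\subsection{Time reversal}\label{s:Reversal}
The chain is irreducible. Indeed, $\zeta_5$ and $\zeta_1$ generate $(\Z/4\Z)^2$, so from any state, many steps $\zeta_5$ followed by at most three steps $\zeta_1$ lead to $y+4\N^2$, for any given $y$. Steps $\zeta_3$ and $\zeta_4$ then lead to $y$. The generator and its adjoint are
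\[
\cL f(x)=\sum_jq_j(x)\big(f(x+\zeta_j)-f(x)\big),\qquad
\cL^*\mu(x)=\sum_j\big((q_j\mu)(x-\zeta_j)-(q_j\mu)(x)\big),
\]
with the convention that $q_j\mu=0$ outside $\N^2$.

\begin{definition}
For a positive function $\nu$ on $\N^2$, let $\cL^\nu$ be the generator that jumps from $x$ to $x-\zeta_j$ at rate $q_j^\nu(x)=(q_j\nu)(x-\zeta_j)/\nu(x)$.
\end{definition}

This generator is irreducible, and its five jumps change the norm by $-1$, $-1$, $4$, $4$ and $-2$. Expanding the definitions gives, for every function $\mu$,
\begin{equation}\label{Conj}
\cL^\nu\Big(\frac\mu\nu\Big)=\frac{\cL^*\mu}{\nu}-\frac\mu\nu\,\frac{\cL^*\nu}{\nu}.
\end{equation}

\subsection{Definition of the comparison measures}\label{s:Measures}
Put $a_b(k)=k^{(2)}g_b(k)$. By \eqref{Defg}, $a_b(k+1)$ is the infinite product appearing in $g_b(k)$. Hence $a_b(1)=0$ and, for $k\ge1$,
\begin{equation}\label{Propg}
a_b(k+1)-a_b(k)=b\,g_b(k),\qquad a_b(k)=1+O(1/k),\qquad \frac1{g_b(k)}=k^2+O(k).
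\end{equation}
In particular $g_b(k)\asymp k^{-2}$ and $\sum_{k\ge1}g_b(k)=1/b$.

\begin{definition}\label{DefFamily}
For $s,\theta>0$, define $m_{s,\theta}$ as in \eqref{Defm}, with the exponent $\alpha+2$ replaced by $s+2$, and with $\alpha$ replaced by $\theta$ in $b_1$, in $b_2$ and in the two factors $\alpha+3$.
\end{definition}

Thus $m=m_{\alpha,\alpha}$, and for $x\ne0$,
\begin{equation}\label{Orderm}
m_{s,\theta}(x)\asymp
\begin{cases}
(x_1x_2)^{-2}\|x\|^{-s-2}&\text{if }x_1x_2\neq0,\\
\|x\|^{-s-7}&\text{if }x_1x_2=0.
\end{cases}
\end{equation}
The sign of $\cL^*m_{s,\theta}$ is governed by $s-\alpha$ in the bulk and by $\theta-s$ at the boundary. To state this, we set
\[
w(x)=x_1^2x_2^2+\|x\|^3.
\]

\begin{proposition}\label{PropAdj}
Fix $s,\theta>0$ and let $\mu=m_{s,\theta}$. As $\|x\|\to\infty$,
\[
\frac{\cL^*\mu(x)}{\mu(x)}=(s-\alpha)\lambda_-x_1^2x_2^2+4(\theta-s)(\kappa_3x_1^3+\kappa_4x_2^3)+O\big(w(x)\|x\|^{-1/2}\big),
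\]
and $q_j^\mu(x)=q_j(x)+O(w(x))$ for every $j$.
\end{proposition}

The proof is in Section~\ref{SecGen}. Besides $m$, we use two members of the family,
\begin{equation}\label{DefLoHi}
\lo=m_{\alpha+\frac14,\alpha+\frac12}\asymp\|x\|^{-1/4}m,\qquad
\hi=m_{\alpha-\frac14,\alpha-\frac12}\asymp\|x\|^{1/4}m.
\end{equation}
By Proposition~\ref{PropAdj}, for $\|x\|$ large enough,
\begin{equation}\label{Signs}
\cL^*\lo\ge cw\lo,\qquad \cL^*\hi\le-cw\hi,\qquad |\cL^*m|\le Cw\|x\|^{-1/2}m,
\end{equation}
and therefore
\begin{equation}\label{Signs2}
\cL^*(m-\lo)\le0\le\cL^*(m+\lo),\qquad \lo\le m/2.
\end{equation}

\subsection{Definition of the transverse function}\label{s:Energy}
We complete $r$ into a system of axial coordinates by setting $d(x)=x_1+(2-\lambda_+/\kappa_1)x_2$. Then $d(e_1)>0>d(e_2)$, the unstable ray is $\{d=0\}$, and
\begin{equation}\label{Eigen}
\sum_{i=1,2}\kappa_ix_i\,r(\zeta_i)=\lambda_-r(x),\qquad
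\sum_{i=1,2}\kappa_ix_i\,d(\zeta_i)=\lambda_+d(x).
\end{equation}
In particular $d(\zeta_1)>0>d(\zeta_2)$. Let
\[
W(x)=\frac{d(x)^2}{r(x)^3}\quad\text{for }x\neq0,\qquad W(0)=0.
\]
This function is nonnegative and bounded. It serves for both the forward and the reversed dynamics.

\begin{proposition}\label{PropW}
There is $K_0>0$ such that, for $\|x\|$ large enough,
\begin{equation}\label{DriftW}
\cL W(x)\ge1\qquad\text{and}\qquad \cL^m\big(W-K_0r^{-2}\big)(x)\le0.
\end{equation}
\end{proposition}

This is also proved in Section~\ref{SecGen}. We fix $N_0\ge10$ such that \eqref{Signs}, \eqref{Signs2} and \eqref{DriftW} hold for $\|x\|\ge N_0-1$, and we set $F=\{x:\|x\|\le N_0\}$.

\subsection{Proof of Theorem~\ref{ThmErg}}
Let $T_F$ and $T_N$ be the hitting times of $F$ and of $\{\|y\|>N\}$. Fix $x\notin F$, take $N>\|x\|$, and let $D=\{y:N_0<\|y\|\le N\}$. The function $f_N(y)=\P_y(T_N<T_F)$ vanishes on $F$, equals $1$ on $\{\|y\|>N\}$, and satisfies $\cL f_N=0$ on $D$. Write $q(y,z)$ for the jump rate from $y$ to $z$. When we sum $f_N\cL^*\hi-\hi\,\cL f_N$ over the finite set $D$, the transitions inside $D$ cancel, and we are left with
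\[
\sum_{y\in D}f_N(y)\cL^*\hi(y)=\sum_{y\in D,\,z\notin D}\big(\hi(z)q(z,y)f_N(y)-\hi(y)q(y,z)f_N(z)\big).
\]
Since $\cL^*\hi<0$ on $D$, this and \eqref{Orderm} give
\[
f_N(x)\,|\cL^*\hi(x)|\le\sum_{N-1\le\|y\|\le N}\hi(y)\,(q_1+q_2+q_5)(y)\le CN^{1/4-\alpha}.
\]
So $f_N(x)\to0$ as $N\to\infty$, and from every state the process almost surely reaches $F$ in finitely many jumps. Being irreducible, it is recurrent, hence non-explosive.

Dynkin's formula and \eqref{DriftW} give $\E_x(\min(T_F,T_N))\le\sup W$. Letting $N\to\infty$,
\[
\sup_x\E_x(T_F)\le\sup W<\infty.
\]
With $t_*=2\sup W$, we get $\P_x(T_F\le t_*)\ge1/2$ for all $x$. By irreducibility and continuity in $t$, $\P_y(X(t)=0)$ is bounded away from zero for $y\in F$ and $t\in[1,t_*+1]$. The strong Markov property yields $\inf_x\P_x(X(t_*+1)=0)>0$. This is Doeblin's condition, which implies the existence of $\pi$ and the uniform exponential convergence. \qed

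\subsection{Proof of Theorem~\ref{ThmMain}}
The measure $\pi$ is positive and satisfies $\cL^*\pi=0$, and the time reversal, whose generator is $\cL^\pi$, is recurrent \cite[Sections~3.5 and~3.7]{Norris}. We denote its jump chain by $(Z(k))$. By \eqref{Conj}, $\cL^\pi(\mu/\pi)$ has the sign of $\cL^*\mu$.

\begin{lemma}\label{LemTwoSided}
We have $\pi\asymp m$ on $\N^2$.
\end{lemma}

\begin{proof}
It suffices to consider $x\notin F$. From there, $(Z(k))$ enters $F$ at a point of norm $N_0-1$ or $N_0$. Let $f=(m-\lo)/\pi$. By \eqref{Signs2}, $f(Z(k))$ is a positive supermartingale up to this entrance time. Fatou's lemma gives $f(x)\ge\min\{f(y):N_0-1\le\|y\|\le N_0\}>0$, so that $\pi\le Cm$.

For $\eps>0$, let $f_\eps=(m+\lo-\eps\hi)/\pi$. Then $\cL^\pi f_\eps\ge0$ outside $F$, and $f_\eps<0$ outside a finite set by \eqref{DefLoHi}. Optional stopping at the exit time from $\{N_0<\|y\|\le N\}$, with $N$ large, gives $f_\eps(x)\le\max_F\,(m+\lo)/\pi$. Letting $\eps\to0$, we get $m\le C\pi$.
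\end{proof}

It remains to rule out oscillations of $h=\pi/m$, either across the unstable ray or between residue classes. The latter are a real possibility, because the two dominant reactions preserve $x_1-x_2$ modulo $3$. This is the purpose of Section~\ref{SecRay}, where we prove the following.

\begin{proposition}\label{PropOsc}
There is $\gamma>0$ such that $|h(x)-h(y)|\le CN^{-\gamma}$ whenever $\|x\|,\|y\|\ge N\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Proposition~\ref{PropOsc}, $h$ has a limit $C_*$ at infinity and $|h(x)-C_*|\le C\|x\|^{-\gamma}$. By Lemma~\ref{LemTwoSided}, $C_*>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTail}]
For fixed $k\ge1$, Theorem~\ref{ThmMain} gives
\begin{equation}\label{Edge}
n^{\alpha+4}\pi(n-k,k)\to C_*g_{b_2}(k),\qquad n^{\alpha+4}\pi(k,n-k)\to C_*u^{-\alpha-2}g_{b_1}(k).
\end{equation}
By \eqref{Orderm}, both sequences are at most $Ck^{-2}$ for $1\le k\le n/2$, and they tend to $0$ for $k=0$. We conclude by dominated convergence, using $\sum_kg_b(k)=1/b$.
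\end{proof}

\section{Vicinity of the unstable ray}\label{SecRay}

The goal of this section is Proposition~\ref{PropOsc}. In reversed time the unstable ray is attracting and leads towards the origin. The argument has three steps:
\begin{itemize}
\item We represent $h$, up to a small error, as an average along an explicit reversed chain, which comes down within distance $O(\sqrt{\|x\|})$ of the ray.
\item By comparison with a random walk, we show that this chain spreads out over that window, in all residue classes.
\item We deduce that the oscillation of $h$ contracts from one scale to the next.
\end{itemize}

\subsection{Definition of the auxiliary chain}
The rates of $\cL^\pi$ involve the unknown $\pi$, so we work instead with the jump chain $(Y(k))$ of $\cL^m$. In this section, $\P_x$ and $\E_x$ refer to this chain. We set
\[
\tau_n=\inf\{k\ge0:\|Y(k)\|\le n\},\qquad \Sigma_n=\{y:n-1\le\|y\|\le n\},\qquad V(y)=\frac{d(y)^2}{\|y\|}.
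\]

\begin{lemma}\label{LemRep}
There is $C_1>0$ such that the following holds for $n$ large enough and $\|x\|>n$. Almost surely $\tau_n<\infty$ and $Y(\tau_n)\in\Sigma_n$, and
\begin{align}
|h(x)-\E_x\,h(Y(\tau_n))|&\le C_1n^{-1/4},\label{Rep}\\
\E_x\,V(Y(\tau_n))&\le C_1\Big(1+\frac{n^2}{\|x\|^2}V(x)\Big).\label{Moment}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi=\hi/m\asymp\|x\|^{1/4}$ and $\varphi=\lo/m\asymp\|x\|^{-1/4}$. By \eqref{Conj}, \eqref{Signs} and the boundedness of $h$, for $\|x\|$ large,
\[
\cL^m\psi\le0,\qquad \cL^m\varphi\ge cw\|x\|^{-1/4},\qquad |\cL^mh|\le Cw\|x\|^{-1/2}.
\]
Since $\psi$ tends to infinity, $(Y(k))$ is recurrent and $\tau_n<\infty$. The norm decreases by at most $2$ in one step, so $Y(\tau_n)\in\Sigma_n$.

For $n$ large, the two processes $(\varphi\pm h)(Y(k))$, stopped at $\tau_n$, are bounded submartingales. Thus the left-hand side of \eqref{Rep} is at most $\E_x\varphi(Y(\tau_n))\le Cn^{-1/4}$. In the same way, Proposition~\ref{PropW} gives $\E_xW(Y(\tau_n))\le W(x)+Cn^{-2}$. This is \eqref{Moment}, because $V(y)\asymp\|y\|^2W(y)$.
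\end{proof}

\subsection{Comparison with a random walk}
Let $I_n=\{y:\|y\|=n,\ |d(y)|\le\sqrt n\}$. For large $n$, this set has cardinality $|I_n|\asymp\sqrt n$.

\begin{lemma}\label{LemMinor}
Let $M\ge2$ be an integer and $K>0$. There is $c_0\in(0,1]$ such that, for $n$ large enough, for all $x\in\Sigma_{Mn}$ with $V(x)\le K$ and all $A\subset I_n$ with $|A|\ge|I_n|/2$,
\[
\P_x(Y(\tau_n)\in A)\ge c_0.
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $M$ and $K$, but not on $n$, $x$ or $A$.

\emph{The random walk.} Let $p_1,p_2>0$ be defined by $p_1+p_2=1$ and $p_1d(\zeta_1)+p_2d(\zeta_2)=0$, and let $\sigma^2=\sum_ip_id(\zeta_i)^2$. Let $\xi_1,\xi_2,\dots$ be independent and equal to $\zeta_i$ with probability $p_i$, and put $U_k=\xi_1+\dots+\xi_k$.

For $j\in\{0,1,2\}$ and $N=\|x\|+4j-n$, the points
\[
z=x+4je_1-l\zeta_1-(N-l)\zeta_2,\qquad l\in\Z,
\]
are exactly the $z\in\Z^2$ with $z_1+z_2=n$ and $z_1\equiv x_1+\|x\|-n+8j \pmod 3$. The three values of $j$ give the three residue classes. We can therefore fix $j$ so that at least $|A|/3\ge c\sqrt n$ points of $A$ have this form. For each of them,
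\[
(l-Np_1)\big(d(\zeta_1)-d(\zeta_2)\big)=d(x+4je_1-z)=O(\sqrt n).
\]
As $N\asymp n$, the local de Moivre--Laplace theorem gives a constant $c_1>0$ such that $\P(x+4je_1-U_N\in A)\ge2c_1$. By Kolmogorov's inequality, there is then $K_1$ such that
\begin{equation}\label{Words}
\P\Big(x+4je_1-U_N\in A,\ \max_{k\le N}|d(U_k)|\le K_1\sqrt n\Big)\ge c_1.
\end{equation}

\emph{Transition probabilities near the ray.} Consider the tube
\[
\mathcal T=\big\{y:n\le\|y\|\le2Mn,\ |d(y)|\le(\sqrt{KM}+K_1+1)\sqrt n\big\}.
\]
On $\mathcal T$, both coordinates are of order $n$ and $w\asymp n^4$. Let $P$ be the transition matrix of $(Y(k))$ and $\ell(y)=\kappa_1y_1+\kappa_2y_2$. By Proposition~\ref{PropAdj}, the total jump rate of $\cL^m$ at $y\in\mathcal T$ is $y_1^2y_2^2\ell(y)+O(n^4)$, and by \eqref{Orderm}, $q_3^m(y)\asymp n^4$. Hence
\[
P(y,y+4e_1)\ge\frac cn,\qquad P(y,y-\zeta_i)=\frac{\kappa_iy_i}{\ell(y)}+O\Big(\frac1n\Big),\quad i=1,2.
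\]
Moreover,
\[
\frac{\kappa_iy_i}{\ell(y)}=p_i\Big(1+\frac{\lambda_+d(\zeta_i)d(y)}{\sigma^2\ell(y)}\Big),\qquad i=1,2.
\]
Indeed, both sides sum to $1$, and by \eqref{Eigen} they have the same sum against $d(\zeta_i)$. The function $\Phi=\lambda_+d^2/(2\sigma^2\ell)$ is bounded on $\mathcal T$, uniformly in $n$, and there
\[
\Phi(y)-\Phi(y-\zeta_i)=\frac{\lambda_+d(\zeta_i)d(y)}{\sigma^2\ell(y)}+O\Big(\frac1n\Big)=O(n^{-1/2}).
\]
Using $\log(1+t)=t+O(t^2)$, we obtain
\begin{equation}\label{Telescope}
P(y,y-\zeta_i)\ge p_i\exp\big(\Phi(y)-\Phi(y-\zeta_i)-C/n\big),\qquad y\in\mathcal T,\ i=1,2.
\end{equation}

\emph{Counting paths.} Take a sequence $(\xi_1,\dots,\xi_N)$ in the event in \eqref{Words}, and a subset of $\{1,\dots,\lfloor n/2\rfloor\}$ with $j$ elements. Form the path that starts at $x$ and takes the steps $-\xi_1,\dots,-\xi_N$, with an extra step $4e_1$ just before each step whose index is in the subset. Distinct choices give distinct paths. Each path stays in $\mathcal T$ and ends in $A$. Its norm is at least $Mn-1-n/2>n$ until the last extra step, and decreases by one at each later step. So it first reaches $\{\|y\|\le n\}$ at its endpoint.

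The terms $\Phi$ in \eqref{Telescope} telescope on each of the at most three stretches delimited by the extra steps. The probability of the path under $\P_x$ is thus at least $cn^{-j}$ times the probability of $(\xi_1,\dots,\xi_N)$. Summing over all choices,
\[
\P_x(Y(\tau_n)\in A)\ge\binom{\lfloor n/2\rfloor}{j}\,cn^{-j}c_1,
\]
which is bounded away from zero.
\end{proof}

\subsection{Proof of Proposition~\ref{PropOsc}}\label{s:Contraction}
For a function $f$ on $\Sigma_n$, write $Q_nf(x)=\E_xf(Y(\tau_n))$. Choose an integer $M\ge2$ with $(M-1)^2\ge2C_1$. By \eqref{Moment}, for $n$ large,
\begin{equation}\label{HalfDrift}
Q_nV\le\tfrac12V+C_1\qquad\text{on }\Sigma_{Mn}.
\end{equation}
Let $c_0$ be given by Lemma~\ref{LemMinor} for this $M$ and for $K=16C_1$. Put $\eta=c_0/4$ and $\beta=\eta/C_1$, and define the seminorm
\[
[f]_n=\min_{a\in\R}\ \max_{y\in\Sigma_n}\frac{|f(y)-a|}{1+\beta V(y)}.
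\]
We claim that, for $n$ large and every $f$,
\begin{equation}\label{Contract}
[Q_nf]_{Mn}\le(1-\eta)[f]_n.
\end{equation}
After subtracting a constant and rescaling, it is enough to show that $|f|\le1+\beta V$ on $\Sigma_n$ implies $[Q_nf]_{Mn}\le1-\eta$. Replacing $f$ by $-f$ if necessary, we may assume that $f\le0$ on a set $A\subset I_n$ with $|A|\ge|I_n|/2$. Then
\[
-1-\beta V\le f\le1+\beta V-\mathbf 1_A\qquad\text{on }\Sigma_n.
\]
Let $x\in\Sigma_{Mn}$. If $V(x)\le K$, then $Q_n\mathbf 1_A(x)\ge4\eta$ by Lemma~\ref{LemMinor}, and \eqref{HalfDrift} gives
\[
|Q_nf(x)+2\eta|\le1-\eta+\tfrac12\beta V(x).
\]
If $V(x)>K$, then $\beta V(x)>16\eta$, and \eqref{HalfDrift} gives
\[
|Q_nf(x)+2\eta|\le1+3\eta+\tfrac12\beta V(x)\le1-\eta+\tfrac34\beta V(x).
\]
Since $\eta\le1/4$, both bounds are at most $(1-\eta)(1+\beta V(x))$. This proves \eqref{Contract}.

By \eqref{Rep} and \eqref{Contract},
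\[
[h]_{Mn}\le(1-\eta)[h]_n+C_1n^{-1/4}.
\]
Choose $\gamma\in(0,1/8)$ with $M^{-2\gamma}>1-\eta$. By induction, $[h]_n\le Cn^{-2\gamma}$ when $n$ is a large power of $M$. For such an $n$, let $a$ attain the minimum in $[h]_n$, and let $\|x\|\ge n^2$. Since $V(x)\le C\|x\|$, Relation~\eqref{Moment} shows that $Q_nV(x)\le C$. Using \eqref{Rep} once more,
\[
|h(x)-a|\le C_1n^{-1/4}+[h]_n\big(1+\beta Q_nV(x)\big)\le Cn^{-2\gamma}.
\]
Taking for $n$ the largest power of $M$ with $n^2\le N$ proves the proposition for large $N$. For the remaining values of $N$, it holds because $h$ is bounded. \qed

\section{From the bulk to the boundary}\label{SecGen}

We now prove Propositions~\ref{PropAdj} and~\ref{PropW}, using only the definitions and Relations~\eqref{Propg}, \eqref{Orderm} and~\eqref{Eigen}. Exchanging the two species exchanges $\kappa_1$ with $\kappa_2$ and $\kappa_3$ with $\kappa_4$. Away from the origin, it multiplies $r$, $d$ and $m_{s,\theta}$ by nonzero constants. We may therefore assume that
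\[
x=(n,k),\qquad 0\le k\le n,\qquad n\text{ large}.
\]
All error terms are uniform in $k$, and $r$, $d$ stand for $r(x)$, $d(x)$. We have $r=n+O(k)$, $d=n+O(k)$ and $w\asymp n^2k^2+n^3$. Since $2n^{5/2}k\le n^2k^2+n^3$,
\begin{equation}\label{AMGM}
n^2(1+k)\le Cwn^{-1/2}\qquad\text{and}\qquad w\le Cn^3(1+k).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{PropAdj}]
By \eqref{AMGM}, and because $k^3\le n^2k$, the first assertion follows from
\begin{equation}\label{GoalAdj}
\frac{\cL^*\mu(x)}{\mu(x)}=(s-\alpha)\lambda_-n^2k^2+4(\theta-s)\kappa_3n^3+O\big(n^2(1+k)\big).
\end{equation}
In this proof $b_1=4\theta\kappa_4/\kappa_2$ and $b_2=4\theta\kappa_3/\kappa_1$, and we abbreviate $g_{b_i}$, $a_{b_i}$ to $g_i$, $a_i$.

\emph{The case $k\ge1$.} Set
\[
\Delta_j=\frac{r^{s+2}}{a_1(n)}\big((q_j\mu)(x-\zeta_j)-(q_j\mu)(x)\big),
\]
so that
\begin{equation}\label{DeltaSum}
q_j^\mu(x)-q_j(x)=\frac{n^{(2)}}{g_2(k)}\Delta_j,\qquad
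\frac{\cL^*\mu(x)}{\mu(x)}=\frac{n^{(2)}}{g_2(k)}\sum_j\Delta_j.
\end{equation}
The products $r^{s+2}(q_j\mu)(x)$, for $j=1,\dots,4$, are respectively
\begin{gather*}
\kappa_1(n-2)a_1(n)a_2(k),\qquad \kappa_2(k-2)a_1(n)a_2(k),\\
\kappa_3(n-2)(n-3)a_1(n)g_2(k),\qquad \kappa_4(k-2)(k-3)g_1(n)a_2(k).
\end{gather*}
By \eqref{Propg}, replacing $x$ by $x-\zeta_j$ multiplies $a_1(n)r^{-s-2}$ by a factor
\[
\rho_j=1+(s+2)\frac{r(\zeta_j)}{r}+O(n^{-2}).
\]
Using $a_2(k+1)=a_2(k)+b_2g_2(k)$ and $a_2(k)=1+O(1/k)$, we get
\begin{align*}
\Delta_1&=\kappa_1\big((n-4)a_2(k+1)\rho_1-(n-2)a_2(k)\big)\\
&=-2\kappa_1+(s+2)\frac{\kappa_1n\,r(\zeta_1)}{r}+4\theta\kappa_3\,n\,g_2(k)+O(1/k).
\end{align*}
For $k\ge5$, since $a_2(k-2)=a_2(k)+O(k^{-2})$,
\begin{align*}
\Delta_2&=\kappa_2\big((k-4)a_2(k-2)\rho_2-(k-2)a_2(k)\big)\\
&=-2\kappa_2+(s+2)\frac{\kappa_2k\,r(\zeta_2)}{r}+O(1/k).
\end{align*}
For $k\le4$ we have $(q_2\mu)(x-\zeta_2)=0$ and $\Delta_2=O(1)$, so the last expression remains valid. Next, $r(\zeta_3)=-4$ and $n^2/r=n+O(k)$, so that
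\begin{align*}
\Delta_3&=\kappa_3g_2(k)\big((n+2)(n+1)\rho_3-(n-2)(n-3)\big)\\
&=\kappa_3g_2(k)\big(8n-4(s+2)n+O(k)\big)=-4s\kappa_3\,n\,g_2(k)+O(1/k).
\end{align*}
Finally,
\[
\Delta_4=\frac{\kappa_4}{n^{(2)}}\big((k+2)(k+1)a_2(k+4)\rho_4-(k-2)(k-3)a_2(k)\big)=O(k/n^2),
\]
and $\Delta_5=O(n^{-2})$ by \eqref{Orderm}. Both are $O(1/k)$. We add the five terms, using \eqref{Eigen} and $2(\kappa_1+\kappa_2)=\lambda_++\lambda_-=(\alpha+2)\lambda_-$:
\[
\sum_j\Delta_j=(s-\alpha)\lambda_-+4(\theta-s)\kappa_3\,n\,g_2(k)+O(1/k).
\]
As $n^{(2)}/g_2(k)=n^2k^2+O(n^2k)$, Relation~\eqref{DeltaSum} gives \eqref{GoalAdj}. Each $\Delta_j$ is $O(1+ng_2(k))$, so \eqref{DeltaSum} also gives $q_j^\mu=q_j+O(w)$.

\emph{The case $k=0$.} Here $q_j(x)=q_j^\mu(x)=0$ for $j=1,2$, and $q_4(x)=q_5^\mu(x)=0$. By the definition of $\mu$ on the axis,
\[
q_4^\mu(x)=24\kappa_4\frac{\mu(n,4)}{\mu(n,0)}=4(\theta+3)\kappa_3n^3.
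\]
The quantity $(q_3\mu)(n,0)$ is a constant multiple of $(n-2)(n-3)n^{-3}a_1(n)r(n,4)^{-s-2}$. Replacing $n$ by $n+4$ multiplies it by $1-4(s+3)/n+O(n^{-2})$, whence
\[
q_3^\mu(x)-q_3(x)=-4(s+3)\kappa_3n^3+O(n^2).
\]
Since $\cL^*\mu/\mu=\sum_j(q_j^\mu-q_j)$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropW}]
We treat the two generators together. Write $\cL_+=\cL$ and $\cL_-=\cL^m$, so that $\cL_\pm$ has jumps $\pm\zeta_j$. By Proposition~\ref{PropAdj} and \eqref{AMGM}, in both cases the five rates are
\begin{equation}\label{Monomials}
\kappa_1n^3k^2,\quad\kappa_2n^2k^3,\quad\kappa_3n^4,\quad0,\quad0,\qquad\text{up to }O\big(n^3(1+k)\big).
\end{equation}
Let $\mathcal E=(1+|d|)\,n^3(1+k)$. Since $n\le C(|d|+k)$, we have $n^4\le C\mathcal E$. For a fixed vector $\zeta$, expanding $(r+r(\zeta))^{-3}$ and using $|d|\le Cr$ gives
\[
r^3\big(W(x\pm\zeta)-W(x)\big)=\pm\Big(2d\,d(\zeta)-\frac{3d^2r(\zeta)}{r}\Big)+d(\zeta)^2+O\Big(\frac{1+|d|}{r}\Big).
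\]
The right-hand side is $O(1+|d|)$. So the errors in \eqref{Monomials} contribute $O(\mathcal E)$ to $r^3\cL_\pm W$, and so does the remainder in the expansion. By \eqref{Eigen}, the first two reactions contribute
\[
\pm(2\lambda_+-3\lambda_-)d^2n^2k^2+v\,n^2k^2+O(\mathcal E),\qquad v=\kappa_1d(\zeta_1)^2n+\kappa_2d(\zeta_2)^2k\asymp r.
\]
Since $r(\zeta_3)=d(\zeta_3)=-4$, $n/r=1+O(k/n)$ and $n=d+O(k)$, the third one contributes
\[
\pm4\kappa_3n^3\Big(\frac{3d^2n}{r}-2dn\Big)+O(\mathcal E)=\pm4\kappa_3d^2n^3+O(\mathcal E).
\]
Let $\tilde w=(2\lambda_+-3\lambda_-)n^2k^2+4\kappa_3n^3$. Since $\lambda_+\ge3\lambda_-$, we have $\tilde w\asymp w$, and we have shown that
\begin{equation}\label{ExpW}
r^3\cL_\pm W=\pm d^2\tilde w+v\,n^2k^2+O(\mathcal E).
\end{equation}
Similarly, $r^3\big((r-r(\zeta))^{-2}-r^{-2}\big)=2r(\zeta)+O(1/r)$, so that
\begin{equation}\label{Expr}
r^3\cL_-(r^{-2})=2\lambda_-r\,n^2k^2+O(n^4).
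\end{equation}

Let $\mathcal M=d^2w+n^3k^2$. We claim that $\mathcal E\le Cn^{-1/4}\mathcal M$. If $|d|\le n^{3/4}$, then $k\asymp n$, so $\mathcal E\le Cn^{19/4}$ and $\mathcal M\ge cn^5$. If $|d|>n^{3/4}$, then \eqref{AMGM} gives $\mathcal E\le C|d|\,wn^{1/2}\le Cn^{-1/4}d^2w$. This proves the claim, which also shows that $\mathcal M\ge cn^4$.

By \eqref{ExpW}, for $n$ large, $\cL W\ge c\mathcal M/r^3\ge1$. For any fixed $K_0$ such that $\lambda_-K_0r\ge v$, Relations~\eqref{ExpW} and~\eqref{Expr} give, for $n$ large,
\[
r^3\cL^m(W-K_0r^{-2})\le-d^2\tilde w-v\,n^2k^2+O(\mathcal E)\le-c\mathcal M.\qedhere
\]
\end{proof}

\section{Large excursions}\label{SecBurst}

We finish with Theorem~\ref{ThmBurst}. Theorem~\ref{ThmMain} gives the stationary rate at which the process crosses level $n$ upwards. What remains is to show that almost every such crossing is the first one of its excursion. This is a statement about the reversed jump chain $(Z(k))$. Let $p_n(x)$ be the probability that this chain, started at $x$, hits $0$ before $\{\|y\|>n\}$.

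\begin{lemma}\label{LemFirst}
For every $\eps>0$, we have $p_n(x)\to1$ as $n\to\infty$, uniformly over the $x$ such that $\|x\|=n$ and $\min(x_1,x_2)\ge\eps n$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. For $\eps'\in(0,\eps/2)$, let $\tau$ be the exit time of $(Z(k))$ from
\[
G=\{y:\delta n<\|y\|\le n,\ \min(y_1,y_2)\ge\eps'n\}.
\]
By Lemma~\ref{LemTwoSided} and \eqref{Orderm}, $q_j^\pi(y)\asymp q_j(y)$ when $\min(y_1,y_2)\ge10$. Call a step \emph{exceptional} if it is neither $-\zeta_1$ nor $-\zeta_2$. For $n$ large and $y\in G$, the step $-\zeta_1$ has probability at most $Cy_1/y_2$ and the step $-\zeta_2$ has probability at most $Cy_2/y_1$, with $C$ independent of $\eps'$. An exceptional step has probability at most $C'/n$, where $C'$ depends on $\eps'$.

We can thus choose $\eps'$ so small that, for $n$ large and $i=1,2$, the following holds: from any $y\in G$ with $y_i\le2\eps'n$, the $i$-th coordinate increases with probability at least $2/3$. As it never decreases by more than $2$, its mean increment there is nonnegative.

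By Markov's inequality, with probability $1-O(n^{-1/2})$, there are at most $\lfloor\sqrt n\rfloor$ exceptional steps up to time $\min(\tau,2n)$, and none of them is among the first $4\lfloor\sqrt n\rfloor$ steps. Exceptional steps increase the norm by at most $4$, and the others decrease it by $1$. On this event, therefore, $\tau\le2n$ and the norm does not exceed $n$ up to time $\tau$.

Suppose that $\tau\le2n$ and $Z_i(\tau)<\eps'n$. After its last entrance into $[0,2\eps'n]$, this coordinate has decreased by at least $\eps'n-2$, while its conditional mean increments were nonnegative. The martingale part of $Z_i$, stopped at $\tau$, has then oscillated by at least $\eps'n-2$ within $2n$ steps. Its increments are bounded, so by Doob's inequality this has probability $O(1/n)$. Hence, with probability tending to $1$, the chain reaches $\{\|y\|\le\delta n\}$ before $\{\|y\|>n\}$.

By \eqref{Signs}, the function $\hi/\pi\asymp\|y\|^{1/4}$ defines a supermartingale for $(Z(k))$ outside $F$. So from $\{\|y\|\le\delta n\}$, the chain exceeds level $n$ before hitting $F$ with probability at most $C\delta^{1/4}$. From the finite set $F$, it exceeds level $n$ before hitting $0$ with a probability that tends to $0$, by recurrence. Letting $n\to\infty$ and then $\delta\to0$ completes the proof.
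\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBurst}]
Summing $\cL^*\pi=0$ over $\{\|x\|\le n\}$ shows that the upward and downward fluxes through level $n$ agree:
\[
J_n:=\sum_{\|x\|\le n<\|y\|}\pi(x)q(x,y)=\sum_{n<\|x\|\le n+4}\pi(x)\big(q_3(x)+q_4(x)\big).
\]
On the right, $q_3+q_4\le Cn^4$. By \eqref{Edge} and dominated convergence,
\[
n^\alpha J_n\to4C_*\Big(\frac{\kappa_3}{b_2}+\frac{\kappa_4}{b_1u^{\alpha+2}}\Big)=\Lambda.
\]

Decompose the event $\{H_0>n\}$ according to the path $0,\dots,x,y$ followed by the excursion until it first exceeds level $n$. The total jump rate at $0$ is $\kappa_5$, and the total jump rates of $\cL$ and $\cL^\pi$ coincide. By the definition of $\cL^\pi$, the probability of this path, multiplied by $\kappa_5\pi(0)$, is therefore $\pi(x)q(x,y)$ times the probability that $(Z(k))$ follows the reversed path from $x$ to $0$. Summing over paths,
\[
\kappa_5\pi(0)\,\P(H_0>n)=\sum_{\|x\|\le n<\|y\|}\pi(x)q(x,y)\,p_n(x)\le J_n.
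\]
The fifth reaction contributes $O(n^{-\alpha-4})$ to $J_n$. All other terms have $\|x\|=n$, and there $\pi(x)(q_1+q_2)(x)\le Cn^{-\alpha-1}$. So the states with $\min(x_1,x_2)<\eps n$ contribute at most $C\eps n^{-\alpha}$ for $n$ large. On the remaining states, $p_n\to1$ uniformly by Lemma~\ref{LemFirst}. As $\eps$ is arbitrary, \eqref{HeightTail} follows.

The excursions are independent and identically distributed, with mean duration $\bar t=1/(\kappa_5\pi(0))$. We use the classical fact \cite[Proposition~3.21]{Resnick} that if the $H_i$ are i.i.d.\ and $\P(H_0>z)\sim Bz^{-\alpha}$, then $\sum_i\delta_{(i/T,\,H_i/T^{1/\alpha})}$ converges to a Poisson process with intensity $B\alpha z^{-\alpha-1}\diff t\diff z$. Here $B=\Lambda\bar t$. By the law of large numbers, $t_i/i\to\bar t$ almost surely, for every initial state. Replacing $i/T$ by $t_i/T$ thus dilates time by $\bar t$ in the limit, which gives the stated intensity.

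Finally, for any $\eps\in(0,1)$, with probability tending to $1$, the variable $\sup_{t\le T}\|X(t)\|$ lies between the maxima of $H_i$ over $i\le(1-\eps)T/\bar t$ and over $i\le(1+\eps)T/\bar t$. The last assertion then follows from \eqref{HeightTail} and independence.
\end{proof}

\end{document}
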